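\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\par\noindent {\LARGE\bf
Local Conservation Laws\\ of Higher-Order Evolution Equations\par}

{\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{115mm}{\small
We extend the classification of local conservation laws of second-order $(1+1)$-dimensional evolution equations
to every even order~$n$.
The space of conservation laws has dimension $0,1,\dots,n$ or infinity, and all these values occur.
Each nonzero dimension is characterized by a canonical form under contact transformations,
the infinite one by linearity.
For every odd order we show that the last criterion fails, even for conservation laws of bounded order,
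and we find its replacement:
an analytic evolution equation of any order $n\geqslant2$ has infinitely many independent conservation laws of bounded order
if and only if a differential substitution maps it to a linear equation.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Bryant and Griffiths~\cite{BG} discovered that a second-order evolution equation with time-independent right-hand side
has at most two independent conservation laws unless it is linearizable.
Popovych and Samoilenko~\cite{PSam} allowed explicit dependence on time.
They proved that the space of conservation laws has dimension 0, 1, 2 or~$\infty$,
and that the three nonzero values lead, up to contact transformations, to the forms
$u_t=D_x\hat H(t,x,u,u_x)$ and $u_t=D_x^2\check H(t,x,u)$ and to linear equations.
We study the same problem for the class
\begin{equation}\label{EqEvol}
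u_t=H(t,x,u_0,u_1,\dots,u_n),\qquad H_{u_n}\ne0,\quad n\geqslant2,
\end{equation}
where $u_k=\p^ku/\p x^k$.

Several partial results are available for this class.
If $n$ is even, conserved densities can be taken of order at most~$n/2$~\cite{AG,Ibragimov}.
Popovych and Sergyeyev~\cite{PSer} gave normal forms for equations with one conserved density of order at most one
or two of order zero, and described the conservation laws of linear equations.
Popovych and Bihlo~\cite[Theorem~23]{PB} found the general form of an evolution equation with prescribed conserved densities.
Their introduction also refers to separate work classifying the conservation laws of even-order equations.
We know of no published account of that work, and it may overlap with Theorem~\ref{TheoremEven} below.
Magadeev~\cite{Magadeev} proved the counterpart of the linearization criterion for contact symmetries,
and the use of infinite families of conservation laws for constructing invertible linearizations is developed in~\cite{ABW}.

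Let $\mathcal L$ be an equation of the form~\eqref{EqEvol}.
Differential functions are smooth functions of $t$, $x$ and finitely many~$u_k$.
We write $\p_k=\p/\p u_k$,
\[
D=D_x=\p_x+\sum_ku_{k+1}\p_k,\quad D_t=\p_t+\sum_k(D^kH)\p_k,\quad \mathsf E=\sum_k(-D)^k\p_k,
\]
and $\dagger$ denotes the formal adjoint.
The order of~$f$ is the largest~$k$ with $\p_kf\not\equiv0$, and it is $-\infty$ if $f=f(t,x)$.
Linear equations may be inhomogeneous.
By $\CL(\mathcal L)$ we mean the space of germs of local conservation laws at a point of the infinite jet space.
A statement holds \emph{at generic points} if it holds outside a closed nowhere dense set.

The canonical forms are built as follows.
Given functions $\rho^1,\dots,\rho^N$, put $\lambda^{i,1}=\mathsf E\rho^i$, $\tau^{i,1}=\p_t\rho^i$ and, for $i>k$,
\[
\lambda^{i,k+1}=-D\frac{\lambda^{i,k}}{\lambda^{k,k}},\qquad
\tau^{i,k+1}=\tau^{i,k}-\frac{\lambda^{i,k}}{\lambda^{k,k}}\tau^{k,k}.
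\]
Assuming that no $\lambda^{k,k}$ vanishes, we associate with $\rho^1,\dots,\rho^N$ the equations
\begin{equation}\label{EqCanon}
u_t=\Phi_1\circ\dots\circ\Phi_N(G),\qquad \Phi_k(G):=\frac{DG-\tau^{k,k}}{\lambda^{k,k}}.
\end{equation}
For instance, the density $u$ gives $u_t=DG$, and the densities $u$ and $xu$ give $u_t=-D^2G$.
Our main results are the following two theorems.

\begin{theorem}\label{TheoremEven}
Let $n=2r$. At generic points $\dim\CL(\mathcal L)\in\{0,1,\dots,n,\infty\}$, and each of these values is attained.
At such points a local contact transformation brings~$\mathcal L$

1) to the form~\eqref{EqCanon} with $\ord\rho^i\leqslant r+1-N$ and $\ord G\leqslant n-N$
if and only if $\dim\CL(\mathcal L)\geqslant N$, where $1\leqslant N\leqslant r+1$;

2) to the form $u_t=Au+BG$ with $\ord G\leqslant n-N$
if and only if $\dim\CL(\mathcal L)\geqslant N$, where $r+2\leqslant N\leqslant n$.
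Here $A$ and~$B$ are linear operators in~$D$ with coefficients depending on $(t,x)$ such that $\ord A<\ord B=N$
and the system $h_t+A^\dagger h=0$, $B^\dagger h=0$ has $N$ solutions $h(t,x)$ with nonzero Wronskian;

3) to a linear equation if and only if $\dim\CL(\mathcal L)=\infty$.

\noindent
If all characteristics of~$\mathcal L$ have order at most zero, a point transformation suffices.
\end{theorem}

\begin{theorem}\label{TheoremAll}
Let $n\geqslant2$ be arbitrary and let $H$ be real-analytic.
The equation~$\mathcal L$ has, on some connected domain, infinitely many linearly independent analytic conservation laws of bounded order
if and only if, on some domain, an analytic differential substitution $\tilde t=t$, $\tilde x=X[u]$, $\tilde u=U[u]$
maps~$\mathcal L$ to a linear equation of order~$n$.
For each odd~$n$ there is such an equation that cannot be linearized by a contact transformation.
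\end{theorem}

The case $n=2$ of Theorem~\ref{TheoremEven} yields the theorem of~\cite{PSam}, see Note~\ref{NoteSecondOrder}.
Differential substitutions are defined in Section~\ref{SectionBoundedOrder}.

\section{Admissible transformations of evolution equations}

Contact transformations between equations from class~\eqref{EqEvol} have the form
\[
\tilde t=T(t),\quad \tilde x=X(t,x,u,u_1),\quad \tilde u=U(t,x,u,u_1),\quad \tilde u_1=V(t,x,u,u_1),
\]
where $T_t\ne0$ and, for each fixed~$t$,
\[
dU-VdX=\Delta(du-u_1dx),\qquad \Delta\ne0.
\]
Conversely, each such transformation preserves the class near points with $DX\ne0$,
see~\cite{Magadeev} and~\cite[Section~2]{PSer}. It acts by the formulas
\begin{equation}\label{EqTransH}
\tilde H=\frac{\Delta H+U_t-X_tV}{T_t},\qquad \tilde H_{\tilde u_n}=\frac{(DX)^n}{T_t}H_{u_n}.
\end{equation}
A conserved density $\rho$ goes to $\tilde\rho=\rho/DX$.
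By the transformation rule for Euler--Lagrange expressions, its characteristic $\lambda=\mathsf E\rho$ goes to
\begin{equation}\label{EqTransChar}
\tilde\lambda=\frac\lambda{\Delta\,DX}.
\end{equation}
For a point transformation, $\Delta\,DX=X_xU_u-X_uU_x$.
By~\eqref{EqTransChar}, ratios of characteristics are contact invariants,
and the nonvanishing of a Wronskian of characteristics (with respect to~$D$) is an invariant property.

\section{Auxiliary statements on conservation laws}

We write $f\simeq g$ if $f-g$ is a total $x$-derivative, put $f_*=\sum_k(\p_kf)D^k$,
and use the relation $[\p_k,D]=\p_{k-1}$, where $\p_{-1}=0$.
The following local facts are standard~\cite{Olver,PSer}.
A function~$\lambda$ is \emph{variational}, i.e., $\lambda=\mathsf E\rho$, if and only if $\lambda_*=\lambda_*^\dagger$.
The map $\rho\mapsto\mathsf E\rho$ identifies conservation laws with their \emph{characteristics},
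which are the variational solutions of
\begin{equation}\label{EqCosym}
D_t\lambda+H_*^\dagger\lambda=0.
\end{equation}
The order of a variational function is even or $-\infty$.
If it is at most $2q$, $q\geqslant0$, then $\rho$ can be chosen of order at most~$q$, and
\begin{equation}\label{EqHelmholtz}
f:=\p_{2q}\lambda=(-1)^q\p_q^2\rho\quad\mbox{satisfies}\quad \ord f\leqslant q,\quad \p_{2q-1}\lambda=qDf.
\end{equation}
The last equality comes from the second-highest coefficient of $\lambda_*=\lambda_*^\dagger$.

We regard an $N$-tuple $\lambda=(\lambda^1,\dots,\lambda^N)$ as a function with values in~$\mathbb R^N$.
Its Wronskian is nonzero precisely where $\lambda,D\lambda,\dots,D^{N-1}\lambda$ are linearly independent.

\begin{lemma}\label{LemmaWronskian}
Suppose that the Wronskian of some $d$ characteristics is nonzero at a point~$z$,
and that the Wronskian of any $d+1$ characteristics vanishes identically near~$z$.
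Then $\dim\CL(\mathcal L)=d$ at~$z$.
\end{lemma}

\begin{proof}
Let $\lambda^1,\dots,\lambda^d$ be the given characteristics and let $\mu$ be another one.
By the assumption, there are functions $c_i$ with $D^k\mu=\sum_ic_iD^k\lambda^i$ for $k=0,\dots,d$.
Differentiating the first $d$ equalities gives $Dc_i=0$, so $c_i=c_i(t)$.
Then~\eqref{EqCosym} gives $\sum_ic_i'\lambda^i=0$, and the $c_i$ are constants.
\end{proof}

The identity in the next lemma is a basic tool of the symmetry approach~\cite{MSS,SS}.
What matters here is the estimate for the orders of the operators~$P_l$.

\begin{lemma}\label{LemmaIdentity}
Every characteristic $\lambda$ satisfies
\begin{equation}\label{EqIdentity}
D_t(\lambda_*)+\lambda_*\circ H_*+H_*^\dagger\circ\lambda_*+Q_\lambda=0,
\end{equation}
where $D_t$ acts on the coefficients of~$\lambda_*$ and
\[
Q_\lambda:=\sum_{i,k=0}^n(-D)^i\circ\lambda H_{u_iu_k}D^k=\sum_{l=0}^n(-D)^l\circ P_l(\lambda)D^l.
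\]
Here each $P_l$ is a linear operator in~$D$ of order at most $n-l$ that depends only on~$H$, and $P_n=H_{u_nu_n}$.
If all $P_l$ are zero, then $\mathcal L$ is linear.
\end{lemma}

\begin{proof}
The identity~\eqref{EqIdentity} is the Fr\'echet derivative of~\eqref{EqCosym}.
Let $\varphi$ be an auxiliary dependent variable and $\varphi_k=D^k\varphi$.
The self-adjoint operator $Q_\lambda$ is determined by the class of
$\varphi Q_\lambda\varphi\simeq\sum_{i,k}\lambda H_{u_iu_k}\varphi_i\varphi_k$ modulo total derivatives.
For any function~$g$ we have $g\varphi_i\varphi_{i+1}\simeq-\frac12(Dg)\varphi_i^2$ and
$g\varphi_i\varphi_k\simeq-(Dg)\varphi_i\varphi_{k-1}-g\varphi_{i+1}\varphi_{k-1}$.
By induction on $k-i\geqslant0$, the term $g\varphi_i\varphi_k$ is equivalent to a constant-coefficient combination of the terms
$(D^{i+k-2l}g)\varphi_l^2$ with $i\leqslant l\leqslant(i+k)/2$.
Since $i+k-2l\leqslant n-l$, we obtain the required representation.

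If all $P_l$ are zero, then $Q_\lambda=0$ for an arbitrary function~$\lambda$.
Suppose that $\mathcal L$ is nonlinear and take the largest~$i$ with $(H_{u_i})_*\ne0$.
The coefficient of $D^i\lambda$ in $Q_\lambda\varphi$ is $(-1)^i(H_{u_i})_*\varphi\ne0$, a contradiction.
\end{proof}

\begin{corollary}\label{CorollaryTop}
Let $n=2r$ and let $\lambda$ be a characteristic of order at most $2q$, $q\geqslant0$.
Set $P_l=0$ for $l>n$. Then $P_l(\lambda)=0$ for $l>r+q$, and
\[
2H_{u_n}\p_{2q}\lambda=(-1)^{r+q+1}P_{r+q}(\lambda).
\]
\end{corollary}

\begin{proof}
The sum of the first three terms in~\eqref{EqIdentity} has order at most $n+2q$,
and its coefficient of $D^{n+2q}$ is $2H_{u_n}\p_{2q}\lambda$.
\end{proof}

Thus $\p_{2q}\lambda$ is obtained from~$\lambda$ by an operator of order at most $r-q$, the same for all characteristics of order at most~$2q$.
The following lemma, which does not involve the equation, shows how restrictive this is.

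\begin{lemma}\label{LemmaKey}
Let $\lambda$ be an $N$-tuple of variational functions of order at most~$2q$ with nonzero Wronskian. Suppose that
\begin{equation}\label{EqOsculating}
f:=\p_{2q}\lambda=\sum_{i=0}^jc_iD^i\lambda,\qquad c_j\ne0,\quad j\leqslant N-2,
\end{equation}
where the $c_i$ are scalar differential functions. Then $q+j\leqslant1$.
\end{lemma}

\begin{proof}
Let $q+j\geqslant2$ and put $s=2q+j-1$. Then $s>q$, so $\p_sf=0$.
The formula $\p_sD^i=\sum_k\binom ikD^{i-k}\p_{s-k}$ and~\eqref{EqHelmholtz} give
\[
\p_sD^j\lambda=(q+j)Df,\qquad \p_sD^{j-1}\lambda=f,\qquad \p_sD^i\lambda=0\quad\mbox{for}\quad i<j-1,
\]
where the terms with $j-1$ are absent if $j=0$.
Applying $\p_s$ to~\eqref{EqOsculating}, we find
\[
(q+j)c_jDf+c_{j-1}f+\sum_{i=0}^j(\p_sc_i)D^i\lambda=0.
\]
Hence $Df$ lies in the span of $\lambda,\dots,D^j\lambda$.
But applying $D$ to~\eqref{EqOsculating} shows that $Df$ equals $c_jD^{j+1}\lambda$ modulo this span.
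Since $j+1\leqslant N-1$, this contradicts the nonvanishing of the Wronskian.
\end{proof}

\section{Reduction of conservation laws to canonical forms}

The cases left by Lemma~\ref{LemmaKey} are exactly those that a contact transformation can remove.
For one characteristic, and for two characteristics of order zero, the next lemma is contained in~\cite[Theorems~1 and~2]{PSer}.

\begin{lemma}\label{LemmaReduction}
Let $\lambda$ be an $N$-tuple of characteristics with nonzero Wronskian.

(a) If $\ord\lambda=2$ and $\p_2\lambda=c\lambda$ with $c\ne0$,
then a local contact transformation maps $\lambda$ to a tuple of order at most zero.

(b) If $\ord\lambda\leqslant0$ and $\p_0\lambda$ lies in the span of $\lambda$ and $D\lambda$,
then, after renumbering, a local point transformation maps $\lambda$ to a tuple of functions of $(t,x)$
with $\lambda^1=1$ and, if $N\geqslant2$, $\lambda^2=x$.
\end{lemma}

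\begin{proof}
(a) The tuple $\lambda$ is affine in~$u_2$ and proportional to $f=\p_2\lambda$.
Hence $\lambda=(u_2+\beta)f$, where $f$ and the scalar $\beta$ have order at most one, and $u_2+\beta\ne0$.
Treating $t$ as a parameter, take independent first integrals $X$ and~$U$ of the vector field $Z=\p_x+u_1\p_0-\beta\p_1$.
The form $\theta=du-u_1dx$ annihilates~$Z$, so it is a combination of $dX$ and~$dU$.
Interchanging $X$ and~$U$ if necessary, we get $dU-VdX=\Delta\theta$ with $\Delta\ne0$.
Since $\theta\wedge d\theta\ne0$, the functions $(X,U,V)$ define a contact transformation.
We have $U_{u_1}=VX_{u_1}$, and $\p_1$ is not proportional to~$Z$. Therefore $X_{u_1}\ne0$, and
\[
DX=ZX+(u_2+\beta)X_{u_1}=(u_2+\beta)X_{u_1}\ne0.
\]
By~\eqref{EqTransChar}, $\tilde\lambda=f/(\Delta X_{u_1})$ has order at most one.
Being variational, it has order at most zero.

(b) Renumber the components so that $\lambda^1\ne0$ and, if $N\geqslant2$, the function $X=\lambda^2/\lambda^1$ satisfies $DX\ne0$.
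If $N=1$, put $X=x$.
Both $\lambda_u$ and $\lambda_x=D\lambda-u_1\lambda_u$ lie in the span of $\lambda$ and~$D\lambda$.
Hence, for fixed~$t$, the differentials of all ratios $\lambda^i/\lambda^1$ are multiples of~$dX$, that is, $\lambda^i=\lambda^1h^i(t,X)$.
Choose $U(t,x,u)$ with $X_xU_u-X_uU_x=\lambda^1$. Then~\eqref{EqTransChar} gives $\tilde\lambda^i=h^i(\tilde t,\tilde x)$.
\end{proof}

\begin{lemma}\label{LemmaDichotomy}
Let $n=2r$ and let $\lambda$ be an $N$-tuple of characteristics with nonzero Wronskian on an open set.
On a smaller open set, after a contact transformation, either $\lambda=\lambda(t,x)$,
or $N\leqslant r+1$ and $\ord\lambda\leqslant2(r+1-N)$.
If $\ord\lambda\leqslant0$, a point transformation suffices.
\end{lemma}

\begin{proof}
Suppose that $\ord\lambda=2q\geqslant0$, and shrink the set so that $f=\p_{2q}\lambda$ vanishes nowhere.
If $N\leqslant r+1-q$, we are done. Otherwise $r-q\leqslant N-2$.
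By Corollary~\ref{CorollaryTop} we have $q\leqslant r$, and on a smaller set~\eqref{EqOsculating} holds with some $j\leqslant r-q$.
Lemma~\ref{LemmaKey} gives $q+j\leqslant1$.
If $q=0$, Lemma~\ref{LemmaReduction}(b) finishes the proof.
If $q=1$, then $j=0$. We apply Lemma~\ref{LemmaReduction}(a)
and repeat the argument for the transformed equation, for which $\ord\lambda\leqslant0$.
\end{proof}

The first assertion of the next lemma is a recursive version of~\cite[Theorem~23]{PB}.
The second one shows that the bound of Lemma~\ref{LemmaDichotomy} is just what is needed to control the order of~$G$.

\begin{lemma}\label{LemmaForm}
Let the Wronskian of $\mathsf E\rho^1,\dots,\mathsf E\rho^N$ be nonzero.
After renumbering, no $\lambda^{k,k}$ vanishes,
and $\rho^1,\dots,\rho^N$ are conserved densities of~$\mathcal L$ if and only if $\mathcal L$ has the form~\eqref{EqCanon}.
If, in addition, $n=2r$, $N\leqslant r+1$ and $\ord\rho^i\leqslant r+1-N$, then $\ord G\leqslant n-N$.
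\end{lemma}

\begin{proof}
Renumber the densities so that the Wronskian of the first $k$ characteristics is nonzero for each~$k$.
This Wronskian equals $\pm(\lambda^{1,1})^k(\lambda^{2,2})^{k-1}\cdots\lambda^{k,k}$, so $\lambda^{k,k}\ne0$.
Put $G^0=H$ and consider the conditions
\[
(S_k)\colon\qquad \lambda^{i,k}G^{k-1}+\tau^{i,k}\simeq0,\quad i=k,\dots,N.
\]
The condition $(S_1)$ says that all $\rho^i$ are conserved.
The relation with $i=k$ in $(S_k)$ means that $G^{k-1}=\Phi_k(G^k)$ for some~$G^k$.
Given this, integration by parts turns the remaining relations into~$(S_{k+1})$.
This proves the first assertion, with $G=G^N$.

Let $q=r+1-N$. The orders of $\lambda^{i,k}$ and $\tau^{i,k}$ are at most $2q+k-1$,
and $2q+k-1\leqslant n-k+1$ for $k\leqslant N$.
Since $DG^k=\lambda^{k,k}G^{k-1}+\tau^{k,k}$, induction gives $\ord G^k\leqslant n-k$.
\end{proof}

\begin{lemma}\label{LemmaLinear}
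Suppose that $\mathcal L$ has $N$ characteristics $h^i(t,x)$ with nonzero Wronskian.
If $N\leqslant n$, then $\mathcal L$ has the form given in item~2 of Theorem~\ref{TheoremEven}.
If $N>n$, then $\mathcal L$ is linear.
\end{lemma}

\begin{proof}
Let $N\leqslant n$. The linear algebraic system $h^i_t+A^\dagger h^i=0$ determines an operator~$A$ of order less than~$N$.
Conservation of $h^iu$ then means that $h^i(H-Au)\simeq0$.
Repeat the proof of Lemma~\ref{LemmaForm} with $G^0=H-Au$, $\lambda^{i,1}=h^i$ and $\tau^{i,1}=0$.
Now all $\lambda^{i,k}$ depend only on $(t,x)$ and all $\tau^{i,k}$ vanish.
We get $H-Au=BG$, where $\ord G\leqslant n-N$ and $B=\Phi_1\circ\dots\circ\Phi_N$ is a linear operator of order~$N$.
Since $h^iBG\simeq0$ for every~$G$, we have $B^\dagger h^i=0$.

Let $N>n$. As $h^i_*=0$, Lemma~\ref{LemmaIdentity} gives $P_l(h^i)=0$ for all $i$ and~$l$.
The order of each $P_l$ is less than~$N$, so $P_l=0$, and $\mathcal L$ is linear.
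\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremEven}]
Let $W_N$ be the open set of points at which some $N$ characteristics have nonzero Wronskian, so that $W_{N+1}\subset W_N$.
For $1\leqslant N\leqslant n$, let $C_N$ be the open set of points near which $\mathcal L$ is reduced to the form listed for this~$N$.
Let $C_{n+1}$ be the open set of points near which $\mathcal L$ is reduced to a linear equation.

For $N\leqslant n$ we have $C_N\subset W_N$.
This follows from Lemma~\ref{LemmaForm} for item~1, and from the conservation of the densities $hu$ for item~2.
Next, $C_{n+1}\subset W_N$ for every~$N$.
Indeed, for a linear equation of even order, equation~\eqref{EqCosym} for $\lambda=h(t,x)$ is parabolic in one of the two time directions.
Extend its coefficients from a neighborhood of $(t_0,x_0)$ so that the Cauchy problem is well posed~\cite[Chapter~9]{Friedman}.
Prescribe, on the appropriate side of~$t_0$, initial data equal to $1,x,\dots,x^{N-1}$ near~$x_0$.
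If the initial time is close enough to~$t_0$, the Wronskian of the solutions is nonzero at $(t_0,x_0)$.

By Lemmas~\ref{LemmaDichotomy}--\ref{LemmaLinear}, the set $C_N$ is dense in $W_N$ for $N\leqslant n+1$.
Here we use that characteristics $h(t,x)$ have the densities $hu$ of order zero,
and that only the first alternative of Lemma~\ref{LemmaDichotomy} is possible for $N\geqslant r+2$.

Remove the boundaries of the sets $W_N$ and $C_N$, $N\leqslant n+1$. Their union is closed and nowhere dense.
A remaining point~$z$ lies in $W_N$ if and only if it lies in~$C_N$.
If $z\in W_{n+1}$, then $\mathcal L$ is linearizable near~$z$ and $\dim\CL(\mathcal L)=\infty$.
Otherwise let $d\leqslant n$ be the largest number with $z\in W_d$, or $d=0$ if there is none.
A neighborhood of~$z$ is disjoint from $W_{d+1}$, and $\dim\CL(\mathcal L)=d$ by Lemma~\ref{LemmaWronskian}.
This proves the list of dimensions and items 1--3.
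If all characteristics have order at most zero, the same argument works with the sets $C_N$ defined by point transformations.
Equations attaining each finite dimension are given in Section~\ref{SectionExamples}.
\end{proof}

\begin{note}\label{NoteSecondOrder}
For $n=2$, item~1 involves either one density of order at most one or two densities of order at most zero.
Generically Lemma~\ref{LemmaReduction} applies in both cases and reduces the densities to~$u$ or to $u$ and~$xu$.
This gives the forms $u_t=D\hat H$ and $u_t=D^2\check H$ of~\cite{PSam}.
If $H_{u_2u_2}=0$, then $P_2=0$, and all characteristics have order at most zero by Corollary~\ref{CorollaryTop}.
So point transformations suffice in the quasi-linear case.
\end{note}

\begin{corollary}
If $n\geqslant4$ is even and $H_{u_nu_n}\ne0$, then $\dim\CL(\mathcal L)\leqslant1$ at generic points.
\end{corollary}

\begin{proof}
A pair $\lambda$ of characteristics with nonzero Wronskian has $P_n(\lambda)\ne0$.
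By Corollary~\ref{CorollaryTop} it satisfies~\eqref{EqOsculating} with $q=r\geqslant2$ and $j=0$, contrary to Lemma~\ref{LemmaKey}.
\end{proof}

\section{Conservation laws of bounded order}\label{SectionBoundedOrder}

In this section $n\geqslant2$ is arbitrary and all functions are real-analytic on a connected domain.
Let $\mathcal K$ be the field of fractions of the ring of differential functions, and let $\mathcal D=\mathcal K[D]$.
Elements of~$\mathcal K$ annihilated by~$D$ depend locally only on~$t$, and those annihilated by $D$ and~$D_t$ are real constants.

Real-linearly independent characteristics remain independent over $\ker D$.
To see this, take a shortest relation with one coefficient equal to~1 and apply $D_t+H_*^\dagger$.
The result is a shorter relation, so all coefficients are constants.
Consequently, no nonzero operator from~$\mathcal D$ annihilates an infinite-dimensional space of characteristics.

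Let $\varphi$ be either a polynomial in~$x$ or an auxiliary dependent variable.
The vector field $\p_\varphi=\sum_k(D^k\varphi)\p_k$ commutes with~$D$, and these fields commute with each other.
For a differential function $X$ with $DX\ne0$, put
\[
\tilde D=(DX)^{-1}D,\qquad \tilde D_t=D_t-(D_tX)\tilde D,\qquad Y_\varphi=\p_\varphi-(\p_\varphi X)\tilde D.
\]
The fields $Y_\varphi$ commute with each other and with~$\tilde D$, since the commutators are multiples of~$D$ that annihilate~$X$.
As $\varphi$ runs through polynomials, the $Y_\varphi$ span the tangent spaces to the level sets of $(t,X)$ in each jet space on which $X$ is defined.
So a function annihilated by all $Y_\varphi$ is locally a function of $(t,X)$.
Integration by parts gives, for any~$F$,
\begin{equation}\label{EqParts}
\p_\varphi(F\,DX)\simeq(Y_\varphi F)DX,\quad D_t(F\,DX)\simeq(\tilde D_tF)DX,\quad (\tilde DF)DX\simeq0.
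\end{equation}

A \emph{differential substitution} is a pair of differential functions $(X,U)$ such that $DX\ne0$ and $U$ is not a function of $(t,X)$.
It maps $\mathcal L$ to the linear equation $\tilde u_{\tilde t}=A\tilde u+b(\tilde t,\tilde x)$ if
\begin{equation}\label{EqSubst}
\tilde D_tU=AU+b(t,X),\qquad A=\sum_{k=0}^na_k(t,X)\tilde D^k,\quad a_n\ne0.
\end{equation}
The adjoint of such an operator $A$ is taken with respect to $\tilde x=X$.

\begin{lemma}\label{LemmaModule}
Let $\mathcal V$ be an infinite-dimensional space of characteristics of bounded order.
There are a subspace $\mathcal V'$ of finite codimension, an $\mathbb R$-linear map $g\colon\mathcal V'\to\mathcal K$ with values of bounded order,
and operators $R,S,R_k\in\mathcal D$ such that, for all $\mu\in\mathcal V'$,
\[
\mu=Rg(\mu),\qquad D_tg(\mu)=Sg(\mu),\qquad \p_kg(\mu)=R_kg(\mu).
\]
Moreover, $g$ is \emph{free}: no nonzero operator from~$\mathcal D$ annihilates all its values.
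\end{lemma}

\begin{proof}
The $\mathbb R$-linear maps $\mathcal V\to\mathcal K$ form a left $\mathcal D$-module, on which $D_t$ and $\p_k$ also act.
Let $\lambda$ be the inclusion map and $\lambda_k=\p_k\lambda$. Only finitely many $\lambda_k$ are nonzero.
The submodule $\mathcal N_0=\mathcal D\lambda$ is free of rank one, and it is $D_t$-invariant by~\eqref{EqCosym}.
Put $\mathcal N=\mathcal N_0+\sum_k\mathcal D\lambda_k$.

We first show that $\dim_{\mathcal K}\mathcal N/\mathcal N_0<\infty$.
Let $\mathcal M$ consist of the maps $e$ for which $\mathcal De$ is finite-dimensional over~$\mathcal K$ modulo~$\mathcal N_0$.
This is a submodule, and it contains $e$ whenever it contains $Pe$ for some nonzero $P\in\mathcal D$.
It is also $D_t$-invariant. Indeed, if $e_1,\dots,e_d$ span $\mathcal De$ modulo~$\mathcal N_0$,
then the $e_a$ and $D_te_a$ span a space containing $\mathcal D(D_te)$ modulo~$\mathcal N_0$.
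Now take the coefficient of $D^{k+n}$ in~\eqref{EqIdentity} if $n$ is even, and that of $D^{k+n-1}$ if $n$ is odd.
In the latter case the two terms with $\lambda_{k-1}$ cancel. We find that
\[
2H_{u_n}\lambda_k\qquad\mbox{or}\qquad -nH_{u_n}D\lambda_k+\big(2H_{u_{n-1}}+(k-n)DH_{u_n}\big)\lambda_k,
\]
respectively, belongs to the module generated by $\lambda$ and by $\lambda_i$, $D_t\lambda_i$ with $i>k$.
By downward induction, all $\lambda_k$ belong to~$\mathcal M$, as claimed.

The module $\mathcal N$ is $D_t$-invariant by~\eqref{EqIdentity}. It is invariant under all $\p_k$ as well.
Indeed, $\p_k\mathcal N_0\subset\mathcal N$ for every~$k$,
and $\mathcal N$ is spanned modulo~$\mathcal N_0$ by finitely many maps $D^i\lambda_l$, which $\p_k$ annihilates for large~$k$.
So $\p_k\mathcal N\subset\mathcal N$ for large~$k$, and the relation $\p_{k-1}=[\p_k,D]$ extends this to all~$k$.

The ring $\mathcal D$ is a left and right principal ideal domain.
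Hence a finitely generated $\mathcal D$-module is the direct sum of a free module and its torsion submodule,
which is finite-dimensional over~$\mathcal K$~\cite[Chapter~3]{Jacobson}.
As $\mathcal N$ has rank one, $\mathcal N=\mathcal Dg\oplus\mathcal T$, where $\mathcal T$ is the torsion submodule.
The argument used for~$\mathcal M$ shows that $\mathcal T$ is $D_t$-invariant.
If $e_1,\dots,e_d$ is a $\mathcal K$-basis of~$\mathcal T$, the vectors $e=(e_1(\mu),\dots,e_d(\mu))$
therefore solve a linear system $De=Me$, $D_te=M'e$ whose matrices do not depend on~$\mu$.
The solutions of such a system form a real space of dimension at most~$d$.
So the common kernel $\mathcal V'$ of the elements of~$\mathcal T$ has finite codimension.
Restriction to $\mathcal V'$ kills~$\mathcal T$ and gives the required equalities.
The restriction of~$g$ is free because that of $\lambda=Rg$ is free.
\end{proof}

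Freeness means that the values of~$g$ have nonzero Wronskians of every size, so it persists when the domain is shrunk.
It has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\varphi$ be an auxiliary dependent variable and $\eta=\sum_k\eta_kD^k\varphi$ with $\eta_k\in\mathcal K$.
If $g(\mu)\eta\simeq0$ for all $\mu\in\mathcal V'$, then $\eta=0$.
\end{itemize}
Indeed, the Euler operator with respect to~$\varphi$ gives $\sum_k(-D)^k(\eta_kg)=0$.

\begin{lemma}\label{LemmaX}
In Lemma~\ref{LemmaModule}, on a smaller domain, one can choose $g$ of the form $g(\mu)=h_\mu(t,X)$,
where $X$ is a differential function with $DX\ne0$.
\end{lemma}

\begin{proof}
We claim that $J=\max_k\ord R_k$ is at most one. Suppose that $J\geqslant2$, and let $s_k$ be the coefficient of $D^J$ in~$R_k$.
For a polynomial $\varphi(x)$ we have $\p_\varphi g=\beta_\varphi g$, where $\beta_\varphi=\sum_k\varphi^{(k)}R_k$.
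The coefficient of $D^J$ in $\beta_\varphi$ is $\sigma_\varphi=\sum_ks_k\varphi^{(k)}$.
Since $[\p_\varphi,\p_\psi]=0$ and $g$ is free,
\[
[\beta_\varphi,\beta_\psi]=\p_\varphi(\beta_\psi)-\p_\psi(\beta_\varphi).
\]
The right-hand side has order at most $J<2J-1$.
Hence the coefficient of $D^{2J-1}$ on the left vanishes: $\sigma_\varphi D\sigma_\psi-\sigma_\psi D\sigma_\varphi=0$.
For a fixed $\psi$ with $\sigma_\psi\ne0$, this says that a nonzero operator from~$\mathcal D$ annihilates all polynomials~$\varphi$,
which is impossible.

Dividing $g$ by one of its nonzero values, we can assume that $g(\mu_0)=1$ for some~$\mu_0$.
Then $R_k1=0$, so $R_k=s_kD$ for some $s_k\in\mathcal K$.
By freeness there is $\mu_1$ such that $X=g(\mu_1)$ satisfies $DX\ne0$.
Then $s_k=\p_kX/DX$, that is, $Y_\varphi g=0$ for all~$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremAll}]
Suppose that $\mathcal L$ has an infinite-dimensional space of characteristics of bounded order.
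Take $g$, $R$, $S$ and~$X$ from Lemmas~\ref{LemmaModule} and~\ref{LemmaX}, and write $h=g(\mu)$.

Substituting $\mu=Rh$ into~\eqref{EqCosym} and using freeness, we get $D_t(R)+R\circ S+H_*^\dagger\circ R=0$.
Since $R\ne0$, the operator $S$ has order~$n$.
Hence $\tilde D_th=\sum_{k=0}^nc_k\tilde D^kh$ with $c_n\ne0$.
The functions $\tilde D_th$ and $\tilde D^kh$ depend only on $(t,X)$, so applying $Y_\varphi$ and using freeness gives $Y_\varphi c_k=0$.
Thus
\begin{equation}\label{EqAdjoint}
\tilde D_th=-A^\dagger h
\end{equation}
for an operator $A$ of the form specified in~\eqref{EqSubst}.

Next we construct~$U$. Put $\omega(\varphi)=R^\dagger\varphi/DX=\sum_k\omega_kD^k\varphi$.
Then $\varphi\mu\simeq h\,\omega(\varphi)DX$.
Let $\varphi$ be an auxiliary dependent variable and $\psi$ a polynomial in~$x$.
Self-adjointness of~$\mu_*$ means that $\p_\varphi(\psi\mu)\simeq\p_\psi(\varphi\mu)$.
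By~\eqref{EqParts} and $Y_\varphi h=Y_\psi h=0$, this becomes
\[
h\big(Y_\varphi\omega(\psi)-Y_\psi\omega(\varphi)\big)DX\simeq0.
\]
By~$(*)$, $Y_\varphi\omega(\psi)=Y_\psi\omega(\varphi)$, and this remains true when $\varphi$ is specialized to a polynomial.
Now $\omega(\varphi)$ is the value on $Y_\varphi$ of the form $\sum_k\omega_k(du_k-u_{k+1}dx)$, which is defined on a finite jet space.
As the fields $Y_\varphi$ commute, this form is closed on the level sets of $(t,X)$.
The Poincar\'e lemma with parameters gives a differential function~$U$ with $Y_\varphi U=\omega(\varphi)$ for all~$\varphi$.
It is not a function of $(t,X)$ because $R\ne0$. Moreover,
\begin{equation}\label{EqPullback}
\varphi\,\mathsf E(hU\,DX)\simeq\p_\varphi(hU\,DX)\simeq h(Y_\varphi U)DX\simeq\varphi Rh.
\end{equation}
So $hU\,DX$ is a conserved density with the characteristic~$\mu$.

Put $\eta=\tilde D_tU-AU$. From~\eqref{EqParts} and~\eqref{EqAdjoint} we obtain $h\eta\,DX\simeq D_t(hU\,DX)\simeq0$.
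Applying $\p_\varphi$ gives $h(Y_\varphi\eta)DX\simeq0$, and $Y_\varphi\eta=0$ by~$(*)$.
Hence $\eta=b(t,X)$, which is~\eqref{EqSubst}.

Conversely, let~\eqref{EqSubst} hold.
By the Cauchy--Kovalevskaya theorem in the variable~$\tilde x$,
the linear equation~\eqref{EqAdjoint} has infinitely many independent solutions $h(t,X)$ on a common domain.
For each of them $D_t(hU\,DX)\simeq hb\,DX\simeq0$.
By~\eqref{EqPullback}, the corresponding characteristic is~$Rh$, where the nonzero operator $R$ is defined by $R^\dagger\varphi=(Y_\varphi U)DX$.
These characteristics have bounded order.
Independent solutions of~\eqref{EqAdjoint} are independent over functions of~$t$, by the argument at the beginning of this section.
So $R$ annihilates only a finite-dimensional space of them.

The last assertion of the theorem is proved in Section~\ref{SectionExamples}.
\end{proof}

\begin{note}
The proof gives more. In any infinite-dimensional space of conservation laws of bounded order,
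a subspace of finite codimension consists of pullbacks of linear conservation laws of a single linear equation.
\end{note}

\begin{corollary}
If an analytic equation of even order is mapped to a linear equation by a differential substitution,
then near generic points of the domain of the substitution it is linearizable by a contact transformation.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{TheoremAll} gives, near each such point, $n+1$ characteristics whose Wronskian is not identically zero.
It remains to apply Theorem~\ref{TheoremEven}.
\end{proof}

\section{Examples}\label{SectionExamples}

\noindent{\bf All finite dimensions.}
Let $n$ be even and $0\leqslant N\leqslant n$. Consider
\[
u_t=u_n+D^N(u^2),
\]
where $1+2u\ne0$ if $N=n$.
Here $Q_\lambda$ is the operator of multiplication by $2(-1)^ND^N\lambda$, so $P_l=0$ for $l\geqslant1$.
By Corollary~\ref{CorollaryTop}, every characteristic depends only on $(t,x)$.
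Then~\eqref{EqIdentity} gives $D^N\lambda=0$, and~\eqref{EqCosym} gives $\lambda_t=0$.
The characteristics are thus the polynomials in~$x$ of degree less than~$N$, and $\dim\CL(\mathcal L)=N$.

\medskip\noindent{\bf Sharpness of the canonical forms.}
Let $n=2r$, $0\leqslant q\leqslant r$ and $k=r-q$. The equation
\[
u_t=D^k\frac1{u_{n-k}}
\]
has the $N=r+1-q$ characteristics $1,x,\dots,x^{k-1}$ and $u_{2q}$,
since $u_{2q}H\simeq(-1)^ku_{2q+k}/u_{n-k}=(-1)^k\simeq0$.
If $q\geqslant2$, Corollary~\ref{CorollaryTop} and Lemma~\ref{LemmaKey} exclude further characteristics,
and the order $2q$ is contact invariant by~\eqref{EqTransChar}.
So the bound $r+1-N$ in item~1 of Theorem~\ref{TheoremEven} is attained and cannot be lowered.

If $q=0$ and $r\geqslant2$, then $x$ and $u$ are ratios of characteristics.
They are functionally independent for fixed~$t$, so no contact transformation makes all characteristics functions of $(t,x)$.
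Hence $\dim\CL(\mathcal L)=r+1$, and item~2 does not extend to $N=r+1$.

\medskip\noindent{\bf Odd order: failure of contact linearization.}
Let $n\geqslant3$ be odd, $u_1>0$, $v=\sqrt{u_1}$ and $v_i=D^iv$. Consider
\begin{equation}\label{EqOddExample}
u_t=\sum_{i=0}^{n-1}(-1)^iv_iv_{n-1-i}.
\end{equation}
For $n=3$ this is the known equation $u_t=u_3-\frac34u_2^2/u_1$, see, e.g.,~\cite{BHG}.
The sum telescopes under~$D$ to $DH=2vv_n$, so $D_tv=v_n$.
Thus the substitution $(X,U)=(x,v)$ maps~\eqref{EqOddExample} to a linear equation,
and $h\sqrt{u_1}$ is a conserved density for every solution of $h_t=\p_x^nh$.
Direct differentiation gives
\[
H_{u_n}=1,\qquad H_{u_{n-1}}=-\frac{nu_2}{2u_1}.
\]
Suppose that a contact transformation linearizes~\eqref{EqOddExample}.
By~\eqref{EqTransH}, $DX$ is a function of $(t,X)$.
This forces first $X_{u_1}=0$ and then $X_u=0$, and the contact condition gives $U_{u_1}=0$.
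Then $H$ is a polynomial in $u_1,\dots,u_n$, which contradicts the formula for $H_{u_{n-1}}$.
This completes the proof of Theorem~\ref{TheoremAll}.

\medskip\noindent{\bf Odd order: failure of the bound~$n$.}
For odd~$n$, the equation $u_t=D^ne^u$ has the $n+2$ conserved densities of order zero
\[
u,\quad xu,\quad\dots,\quad x^{n-1}u,\quad e^u,\quad x^nu+n!\,te^u.
\]
It is not contact-linearizable.
Indeed, by~\eqref{EqTransH}, $(H_{u_n})^{-1/n}$ is a total derivative for every contact-linearizable equation,
whereas here it equals $e^{-u/n}$.

\section{Conclusion}

For every even order, Theorem~\ref{TheoremEven} determines the possible numbers of conservation laws
and the equations that have them.
It also reveals a threshold that cannot be seen at order two.
From $n/2+2$ conservation laws on, all of them become linear in~$u$ after one contact transformation,
while $n/2+1$ conservation laws need not have this property.

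For odd order, Theorem~\ref{TheoremAll} characterizes the analytic equations with infinitely many conservation laws of bounded order,
but it is not a full classification.
We have not determined which substitutions occur, nor the largest finite number of conservation laws of a given order.
Infinite sequences of conservation laws of unbounded order, such as that of the Korteweg--de Vries equation,
belong to the theory of integrable equations~\cite{MSS} and are not covered by our results.

\begin{thebibliography}{99}\itemsep=0ex

\bibitem{AG}
Abellanas L. and Galindo A., Conserved densities for nonlinear evolution equations. I. Even order case,
{\it J. Math. Phys.}, 1979, V.20, 1239--1243.

\bibitem{ABW}
Anco S., Bluman G. and Wolf T., Invertible mappings of nonlinear PDEs to linear PDEs through admitted conservation laws,
{\it Acta Appl. Math.}, 2008, V.101, 21--38.

\bibitem{BHG}
Basarab-Horwath P. and G\"ung\"or F., Linearizability for third order evolution equations, arXiv:1612.01111.

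\bibitem{BG}
Bryant R.L. and Griffiths P.A., Characteristic cohomology of differential systems II: Conservation laws for a class of parabolic equations,
{\it Duke Math. J.}, 1995, V.78, 531--676.

\bibitem{Friedman}
Friedman A., {\it Partial differential equations of parabolic type}, Prentice-Hall, Englewood Cliffs, 1964.

\bibitem{Ibragimov}
Ibragimov N.H., {\it Transformation groups applied to mathematical physics}, Reidel, Dordrecht, 1985.

\bibitem{Jacobson}
Jacobson N., {\it The theory of rings}, American Mathematical Society, New York, 1943.

\bibitem{Magadeev}
Magadeev B.A., On group classification of nonlinear evolution equations,
{\it Algebra i Analiz}, 1993, V.5, 141--156.

\bibitem{MSS}
Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations,
in {\it What is integrability?}, Springer, Berlin, 1991, 115--184.

\bibitem{Olver}
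Olver P.J., {\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{PB}
Popovych R.O. and Bihlo A., Inverse problem on conservation laws,
{\it Phys. D}, 2020, V.401, 132175, arXiv:1705.03547.

\bibitem{PSam}
Popovych R.O. and Samoilenko A.M., Local conservation laws of second-order evolution equations,
{\it J. Phys. A}, 2008, V.41, 362002, arXiv:0806.2765.

\bibitem{PSer}
Popovych R.O. and Sergyeyev A., Conservation laws and normal forms of evolution equations,
{\it Phys. Lett. A}, 2010, V.374, 2210--2217, arXiv:1003.1648.

\bibitem{SS}
Svinolupov S.I. and Sokolov V.V., Evolution equations with nontrivial conservation laws,
{\it Funct. Anal. Appl.}, 1982, V.16, 317--319.

\end{thebibliography}

\end{document}
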